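\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbf C}

\begin{document}

\title[Finger selection by kinetic undercooling]{A Short Proof of Existence and Selection of Saffman--Taylor Fingers by Kinetic Undercooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Xie states that each simple zero of a certain Stokes constant gives rise to a branch of analytic symmetric Hele-Shaw fingers for small kinetic undercooling $\epsilon^2$, with relative width tending to one half. We give a short proof. We first solve the boundary condition on the real axis, by one contraction and with the width left free. We then continue the solution into the complex plane by a first order differential equation. A single estimate along logarithmic spirals covers the tip, the tails and the neighborhood of the turning point. The selected width is analytic for $\epsilon>0$ and has a complete asymptotic expansion in powers of $\epsilon^{2/3}$.
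\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Saffman and Taylor \cite{ST} observed that air pushed into a Hele-Shaw channel filled with viscous fluid forms a finger of about half the channel width. Their exact solutions allow every relative width $\lambda\in(0,1)$. Small surface tension leaves only a discrete set of widths. This was explained by asymptotics beyond all orders (see, for example, \cite{CDHPP}) and treated rigorously by Xie and Tanveer \cite{XT}.

Chapman and King \cite{CK} found by formal asymptotics that kinetic undercooling has the same effect on analytic fingers. They also pointed out that there are fingers which fail to be analytic at the tip. Dallaston and McCue \cite{DM} computed a continuum of corner-free fingers, and Gardiner et al.\ \cite{GMDM} computed the discrete analytic branches. Xie \cite{Xie} gave the only proof of the existence of these branches that we know. It passes through several auxiliary integro-differential problems in a complex domain and treats the tip, the tails and the turning point separately. Our purpose is to give a simpler proof. No result of \cite{Xie} or \cite{XT} is used.

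\subsection{Mathematical Formulation}
We keep the formulation of \cite[\S1.2]{Xie}. The fluid is the image of the upper half $\xi$-plane, cut from $i$ to $i\infty$, under
\[
z(\xi)=-\frac1\pi\ln(\xi-i)-\frac{1-2\lambda}{\pi}\ln(\xi+i)-\lambda i-\frac{2-2\lambda}{\pi}F(\xi),
\]
where $F$ is analytic for $\im\xi>0$. The real axis corresponds to the interface and $\xi=0$ to the tip. For real $\xi$ the undercooling condition is
\begin{equation}\label{bc}
\re F=-\epsilon^2\,\frac{\im(F'+H)}{|F'+H|},\qquad H(\xi)=\frac{\xi+i\gamma}{\xi^2+1},\qquad \gamma=\frac{\lambda}{1-\lambda}.
\end{equation}
The finger is symmetric if
\begin{equation}\label{sym}
F(-\bar\xi)=\overline{F(\xi)}.
\end{equation}

\subsection{Notations}
Throughout,
\[
s=\epsilon^{2/3},\qquad h=s^3=\epsilon^2,\qquad \gamma=1+s^2\alpha,\quad\text{so that}\quad \alpha=\frac{2\lambda-1}{1-\lambda}\,\epsilon^{-4/3}.
\]
We allow $s$ and $\alpha$ to be complex, with $|\alpha|<\alpha_0$ for an arbitrary fixed $\alpha_0$. Constants $C$ are independent of $s$ and $\alpha$. We write $f\sim\sum s^jf_j$ if $f=\sum_{j<n}s^jf_j+O(|s|^n)$ as $s\to0$ for every $n$, uniformly in $\alpha$.

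\begin{definition}
Fix any $\tau\in(0,1)$, $b\in(0,1)$ and $\varphi\in(0,\pi/2)$. Let
\[
\cW_b=\{\xi:\im\xi>-b-|\re\xi|\tan\varphi\},
\]
\[
\|F\|_{\cW}=\sup_{\cW_b}|\xi-2i|^\tau|F(\xi)|+\epsilon^2\sup_{\cW_b}\frac{|F'(\xi)-F'(0)|}{|\xi|^{1/2}}+|F'(0)|.
\]
\end{definition}

\noindent{\bf Finger problem:} {\it Given $\delta>0$, find $F$ analytic in a neighborhood of $\overline{\cW_b}$, with $\|F\|_{\cW}\le\delta$, that satisfies \eqref{bc} and \eqref{sym}.}

\smallskip
With $\varphi$ equal to the angle $\varphi_0+\mu$ of \cite{Xie}, the set $\cW_b$ contains the upper half plane and the region $\mathcal R$ of that paper, and our norm dominates the norm used there. A solution of our problem therefore solves the Finger problem of \cite{Xie} in the class $\mathbf A_{0,\delta}$.

\subsection{Main Results}
The inner problem of \cite{CK,Xie} is
\begin{equation}\label{G}
\frac{dG}{dy}-\frac{1}{yG^2}=-y-\frac ay,\qquad a=2^{-1/3}\alpha,
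\end{equation}
\begin{equation}\label{Gm}
yG(y)\to1\quad\text{as }y\to\infty,\quad 0\le\arg y<\pi/4 .
\end{equation}
The first theorem defines its Stokes constant.

\begin{theorem}\label{thm:S}
Let $\alpha$ be real.

(1) For large $|y|$ in the sector $0\le\arg y\le\pi/4$, problem \eqref{G}, \eqref{Gm} has exactly one analytic solution $G(y,\alpha)$.

(2) The limit
\[
S(\alpha)=\lim_{y\to+\infty}y^{-3}e^{\frac23y^3+3ay}\,\im G(y,\alpha)
\]
exists.

(3) $G$ is real for large positive $y$ if and only if $S(\alpha)=0$.
\end{theorem}

\begin{remark}
In \cite{Xie} this is phrased in terms of $\eta=\frac23y^3$ and $\psi=1-yG$. The equation printed there for $\psi$ contains sign misprints, so we work with \eqref{G} itself. Also, the factor $y^4e^{-3ay}$ is missing there from the asymptotic form of $\im\psi$. The normalization does not affect the hypothesis below. By \eqref{SQ}, that hypothesis says that $\alpha\mapsto\im G(y_0,\alpha)$ has a simple zero for a fixed large $y_0$, which is the form in which \cite{Xie} uses it.
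\end{remark}

The second theorem is the main theorem of \cite{Xie}.

\begin{theorem}\label{thm:main}
Suppose that $S(\beta_0)=0$ and $S'(\beta_0)\ne0$. There is a function $\beta(s)$, analytic in a sector $0<|s|<s_0$, $|\arg s|<\kappa$ and real for real $s$, with $\lim_{s\to0}\beta(s)=\beta_0$ and with the following property. For every $\delta>0$ and all sufficiently small $\epsilon>0$, if
\begin{equation}\label{width}
\frac{2\lambda-1}{1-\lambda}=\epsilon^{4/3}\beta(\epsilon^{2/3}),
\end{equation}
then the Finger problem has a solution, and $\|F\|_{\cW}\le C\epsilon^2$. Moreover $\beta$ is $C^\infty$ on $[0,s_0)$, and
\begin{equation}\label{series}
\frac{2\lambda-1}{1-\lambda}\sim\epsilon^{4/3}\bigl(\beta_0+\beta_1\epsilon^{2/3}+\beta_2\epsilon^{4/3}+\cdots\bigr),\qquad\beta_1=0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:conv}
In \cite{Xie}, $\beta$ is called an analytic function with limit $\beta_0$, and \eqref{series} is written without a remainder. We prove analyticity for small $\epsilon>0$ and the expansion to all orders. We do not prove that the series converges. If the statement in \cite{Xie} is read as including analyticity at $\epsilon=0$ itself, then that clause is not recovered here. The argument in \cite[\S4]{Xie} does not establish it either. It takes the nonlocal terms to be analytic in $\epsilon^{2/3}$ at $0$, whereas they are constructed by compactness for each fixed $\epsilon$ and no regularity in $\epsilon$ is shown. Since $\epsilon^2$ multiplies the highest derivative, we expect the series to diverge.
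\end{remark}

The proof has three steps.

(a) In Section 2 we solve \eqref{bc} and \eqref{sym} in the closed upper half plane for every real $\alpha$, without asking for analyticity at the tip.

(b) In Section 3 we continue this solution into the third quadrant. If one number $Q(2K)$ is real, reflection completes the continuation and the tip becomes a removable singularity.

(c) In Section 4 we expand $Q(2K)$ in powers of $s$. The imaginary part of its limit is a nonzero multiple of $S(\alpha)$, so Rouch\'e's theorem gives $\beta$.

The inner scaling comes from \cite{CK}. The reduction of selection to a reality condition near $\xi=-i$ comes from \cite{CDHPP,XT,Xie}. The interface angle was used as an unknown by McLean and Saffman \cite{MS}. We also use two standard devices, a parametrix with a parameter \cite{Seeley} and integration along progressive paths \cite{Olver}. The simplification comes from the order of steps (a) and (b), and from the unknown $p$ introduced next.

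\section{Solution on the Real Axis}

\subsection{Formulation}
For real $\xi$ put $t=\arctan\xi$, so that $\partial_t=(1+\xi^2)\partial_\xi$. Let $\cH f(\xi)=\frac1\pi\,\mathrm{p.v.}\!\int f(\eta)(\xi-\eta)^{-1}d\eta$ be the Hilbert transform. Given an even function $p$, write
\[
\cos\theta=\frac{p}{\sqrt{p^2+\xi^2}},\qquad\sin\theta=\frac{\xi}{\sqrt{p^2+\xi^2}} .
\]
Up to sign, $\theta$ will be the angle between the normal and the channel axis. The equation to be solved is
\begin{equation}\label{real}
p+h\,\partial_t(\cH\cos\theta+\sin\theta)=\gamma,\qquad\xi\ne0 .
\end{equation}
We associate with $p$ the function
\begin{equation}\label{g}
g(x)=\frac1\pi\int_{-\infty}^\infty\frac{\cos\theta(\eta)}{x-i\eta}\,d\eta,\qquad\re x>0,
\end{equation}
whose boundary values are $g(\pm i\xi)=\cos\theta\mp i\cH\cos\theta$.

\begin{theorem}\label{thm:real}
For small $s$ with $|\arg s|<\pi/12$, equation \eqref{real} has an even solution $p$, of class $C^1$ for $\xi\neq0$, with the following properties.

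(1) $|p-1|+|\xi p'|\le C|s|^2(1+|\xi|)^{1-\tau}$.

(2) $g$ is $C^1$ for $\re x\ge0$, and $|g^{(j)}(x)|\le C(1+|x|)^{-j-\tau}$ for $j=0,1$.

(3) $p$, $g$ and $g'$ are analytic in $(s,\alpha)$. If $s$ and $\alpha$ are real, then $p$ is real, and $g$ is real for $x>0$.

(4) $g\sim\sum s^jg_j$, uniformly on compact subsets of $\re x>0$.
\end{theorem}

The proof is given in \S2.3. We first show that this solves the boundary condition.

\begin{lemma}\label{lem:F}
For real $\alpha$ and small $s>0$, the function $F(\xi)=-hg(-i\xi)$, $\im\xi\ge0$, satisfies \eqref{bc} and \eqref{sym}.
\end{lemma}

\begin{proof}
The symmetry follows from (3). On the real axis $F=-h(\cos\theta+i\cH\cos\theta)$, so \eqref{real} gives
\begin{align*}
(1+\xi^2)(F'+H)&=\xi-h\,\partial_t\cos\theta+i\,(p+h\,\partial_t\sin\theta)\\
&=\bigl(\sqrt{p^2+\xi^2}+h\theta_t\bigr)(\sin\theta+i\cos\theta).
\end{align*}
By (1), $\theta_t=(1+\xi^2)(p-\xi p')/(p^2+\xi^2)=O(1+|\xi|)$. Hence the first factor is positive and bounded away from zero. Both sides of \eqref{bc} therefore equal $-h\cos\theta$, also at $\xi=0$ by continuity.
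\end{proof}

\subsection{The Linearized Operator}
By parity it suffices to consider $\xi=e^\sigma>0$. Let $\bC_n$ be the Banach algebra of functions of $\sigma\in\mathbb R$ whose derivatives of order at most $n$ are bounded and uniformly H\"older continuous with exponent $\frac12$. Denote its norm by $\|\cdot\|_n$. Put
\[
w=\cos^{\tau-1}t,\qquad m=\sin t\,\cos^\tau t,\qquad p=1+wq .
\]
Since $\partial_\sigma=\sin t\cos t\,\partial_t$, we have $w^{-1}\partial_t=m^{-1}\partial_\sigma$. Moreover $\sin t$, $m_\sigma/m$ and all positive powers of $\cos t$ belong to every $\bC_n$.

We have $p^2+\xi^2=(1+\xi^2)\Delta$, where $\Delta=1+2q\cos^{1+\tau}t+q^2\cos^{2\tau}t$. For $|q|\le\frac13$ we have $|\Delta-1|\le\frac79$. Differentiating $\cos\theta$ and $\sin\theta$ with respect to $q$, we find
\begin{equation}\label{cs}
\cos\theta=\cos t+m\sin t\;c_1(q),\qquad\sin\theta=\sin t-m\,c_2(q),
\end{equation}
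\[
c_1(q)=\int_0^q\Delta^{-3/2}\,dq,\qquad c_2(q)=\int_0^q(\cos t+q\cos^\tau t)\,\Delta^{-3/2}\,dq .
\]
The functions $c_1,c_2$ are analytic in $q$, and all their $\sigma$-derivatives are bounded for $|q|\le\frac13$. Their power series thus define analytic maps from a ball about $0$ in $\bC_n$ into $\bC_n$.

The function $\frac2\pi(1-x^2)^{-1/2}\arccos x$ is analytic for $\re x>-1$ and decays at infinity. Its values at $x=i\xi$ show that $\cH\cos t=\frac2\pi\cos t\,\arsinh\xi$. After division by $w$, equation \eqref{real} becomes
\begin{equation}\label{q}
q+h\,\cN(q)=s^2\alpha/w,\qquad \cN(q)=\cN(0)+(\partial_\sigma+m_\sigma/m)\bigl(\cK c_1(q)-c_2(q)\bigr).
\end{equation}
Here $\cK f=m^{-1}\cH(m\sin t\,f)$, with the argument of $\cH$ extended evenly, and
\[
\cN(0)=\cos^{1-\tau}t\,\Bigl(\cos t+\frac2\pi(1-\sin t\,\arsinh\xi)\Bigr).
\]
Since $\tau<1$ and $\partial_\sigma\arsinh\xi=\sin t$, the function $\cN(0)$ belongs to every $\bC_n$.

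We need two textbook facts \cite[Ch.~VI, \S\S3 and 5]{Stein}. Let $\langle k\rangle=(1+k^2)^{1/2}$. Let $S^d$ be the class of symbols with $|\partial_\sigma^i\partial_k^j\ell(\sigma,k)|\le C_{ij}\langle k\rangle^{d-j}$ on $\mathbb R^2$ for all $i,j$, and let $\Op(\ell)$ be the corresponding pseudodifferential operator.
\begin{itemize}
\item[(P1)] If $\ell\in S^d$, $d\in\mathbb Z$ and $n\ge\max(d,0)$, then $\Op(\ell):\bC_n\to\bC_{n-d}$ is bounded.
\item[(P2)] If $\ell\in S^d$ and $\ell'\in S^{d'}$, then $\Op(\ell)\Op(\ell')-\Op(\ell\ell')\in\Op(S^{d+d'-1})$.
\end{itemize}
Both hold uniformly for bounded families of symbols.

\begin{lemma}\label{lem:T}
The operator $\cK$ is bounded on every $\bC_n$, so $\cN$ is analytic from a ball in $\bC_n$ into $\bC_{n-1}$ for $n\ge1$. Its derivative $T=\cN'(0)$ has the form
\[
T=\Op(\ell)+T_0,\qquad\ell=\langle k\rangle\sin t-ik\cos t,
\]
where $T_0$ is bounded on every $\bC_n$.
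\end{lemma}

\begin{proof}
On even functions, $\cH$ acts as convolution in $\sigma$ with $1/(\pi\sinh\sigma)$. Hence $\cK$ has the kernel
\[
\frac{m(\sigma')\sin t(\sigma')}{\pi\,m(\sigma)\sinh(\sigma-\sigma')}.
\]
Let $\chi\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. Let $\cH_0$ be convolution with $\mathrm{p.v.}\,\chi(\sigma)/(\pi\sigma)$. Its symbol is the convolution of $-i\operatorname{sgn}k$ with a Schwartz function of integral one. Thus $\cH_0$ and $\partial_\sigma\cH_0-\Op(\langle k\rangle)$ lie in $\Op(S^0)$.

Consider the kernel of $\cK-\sin t\,\cH_0$. For $|\sigma-\sigma'|\le1$ the poles cancel, and the kernel has bounded derivatives of all orders. For $|\sigma-\sigma'|\ge1$ each of its $\sigma$-derivatives is bounded by a multiple of $e^{-|\sigma-\sigma'|}m(\sigma')\sin t(\sigma')/m(\sigma)$. Now $m$ is comparable to $\min(e^\sigma,e^{-\tau\sigma})$, and
\[
\int e^{-|\sigma-\sigma'|}\min(e^{2\sigma'},e^{-\tau\sigma'})\,d\sigma'\le C\min(e^\sigma,e^{-\tau\sigma}).
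\]
So $\cK-\sin t\,\cH_0$ maps $L^\infty$ boundedly into every $\bC_n$. The lemma follows from (P1) and the formula $T=(\partial_\sigma+m_\sigma/m)(\cK-\cos t)$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $n\ge1$. For $|\arg h|\le\pi/4$ and $|h|>0$ small, depending on $n$, the operator $1+hT:\bC_n\to\bC_{n-1}$ is invertible, and
\[
\|(1+hT)^{-1}f\|_n\le C_n\min\bigl(\|f\|_n,\ |h|^{-1}\|f\|_{n-1}\bigr).
\]
\end{lemma}

\begin{proof}
Since $\re\ell\ge0$ and $|\ell|\ge|k|$, we have $|1+h\ell|\ge(1+|hk|)/C$. Hence $\ell_h=(1+h\ell)^{-1}$ is bounded in $S^0$ and $h\ell_h$ is bounded in $S^{-1}$, uniformly in $h$. Put $B=\Op(\ell_h)$. By (P1), (P2) and Lemma \ref{lem:T},
\[
(1+hT)B=1+hE_1,\qquad B(1+hT)=1+hE_2,
\]
where $E_1,E_2$ are bounded on $\bC_{n-1}$ and on $\bC_n$, uniformly in $h$. For small $h$ the inverse therefore exists and equals $B(1+hE_1)^{-1}$. The estimates follow from (P1).
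\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem \ref{thm:real}]
Write $\cN(q)=\cN(0)+Tq+R(q)$. Then \eqref{q} is equivalent to
\[
q=(1+hT)^{-1}\bigl(s^2\alpha/w-h\cN(0)-hR(q)\bigr).
\]
Near $0$ we have $\|R(q)-R(\tilde q)\|_{n-1}\le C_n(\|q\|_n+\|\tilde q\|_n)\|q-\tilde q\|_n$. By Lemma \ref{lem:inv}, for small $s$ the right side is a contraction of a small ball in $\bC_n$ whose radius is independent of $s$. The fixed point satisfies $\|q\|_n\le C_n|s|^2$. It is analytic in $(s,\alpha)$, and real when $s,\alpha$ are real. We define $p$ by the fixed point for $n=1$. By uniqueness, it agrees for small $s$ with the fixed point for any larger $n$. This gives (1).

By \eqref{cs}, for $\xi>0$ the function $\partial_\xi\cos\theta$ is $\sin t\,\cos^{1+\tau}t$ times an element of $\bC_0$. Thus $\cos\theta$ and $\partial_\xi\cos\theta$ are uniformly H\"older continuous on the whole $\xi$-axis, and they decay like a power. By the Plemelj--Privalov theorem, $g$ and $g'$ are bounded and continuous for $\re x\ge0$. For $\xi>0$,
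\[
g(\pm i\xi)=\cos t\,\Bigl(1\mp\frac{2i}{\pi}\arsinh\xi\Bigr)+m\,\bigl(\sin t\,c_1(q)\mp i\cK c_1(q)\bigr).
\]
Since $m/\xi=\cos^{1+\tau}t$, the bounds in (2) hold on the imaginary axis. The Phragm\'en--Lindel\"of principle, applied to $(1+x)^{j+\tau}g^{(j)}$, extends them to the half plane. Statement (3) follows from the corresponding properties of $q$.

Finally, $q=s^2\alpha/w-s^3\cN(q)$. Suppose that, in every $\bC_n$, $q$ equals a polynomial in $s$ up to an error $O(|s|^j)$. By Taylor's formula the same is true of $\cN(q)$, and hence of $q$ with $j+3$ in place of $j$. Starting from $q=O(|s|^2)$, we obtain a complete expansion of $q$. Inserting it in \eqref{cs} and \eqref{g} gives (4).
\end{proof}

\section{Continuation to the Lower Half Plane}

\subsection{A First Order Equation}
Put $x=i\xi$ and $v=\cos\theta+i\sin\theta$. Then $v^2=(p+x)/(p-x)$ and $\cH\cos\theta+\sin\theta=i(g-v)$. So \eqref{real} reads
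\begin{equation}\label{odex}
p-\gamma=h(1-x^2)(g'-v_x),\qquad v_x=v\,\frac{p-xp_x}{p^2-x^2}.
\end{equation}
The function $g$ is already known for $\re x\ge0$, that is, in the lower half $\xi$-plane. Thus \eqref{odex} is an ordinary differential equation for $p$. Put
\[
x=e^{-\zeta},\qquad p=1+s^2Q .
\]
The third quadrant of the $\xi$-plane becomes the strip $0\le\im\zeta\le\pi/2$. The negative real axis becomes its upper edge, and $\xi=-i$ becomes $\zeta=0$. Equation \eqref{odex} becomes
\begin{equation}\label{ode}
-s^2\frac{dQ}{d\zeta}=\Phi:=1+s^2Q+\frac As\,(Q-J),
\end{equation}
where
\begin{gather*}
J=\alpha+s(1-x^2)g'(x),\qquad A_0=\Bigl(\frac{1-x}{1+x}\Bigr)^{1/2}=\sqrt{\tanh(\zeta/2)},\\
A=\frac{p^2-x^2}{(1-x^2)v}=A_0\Bigl(1+\frac{s^2Q}{1-x}\Bigr)^{3/2}\Bigl(1+\frac{s^2Q}{1+x}\Bigr)^{1/2}.
\end{gather*}
The branch of $A_0$ is the one that equals $e^{-it}$ on the upper edge. The other two powers take their principal values.

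\begin{definition}
For a large number $K$, let
\begin{gather*}
\cX=\{\rho+(i-1)r:\ \rho\in\mathbb R,\ r>-1,\ \max(|\rho|,r)>K\},\\
\cS=\{\zeta\in|s|^2\cX:\ \im\zeta\le\pi/2\}.
\end{gather*}
For $\zeta=\rho+(i-1)r\in\cS$, let $W=(1+e^{-\rho})^{1-\tau}$.
\end{definition}

Every point of $\cS$ is joined to the upper edge by a segment $\rho=\text{const}$ in $\cS$. These segments are logarithmic spirals in the $\xi$-plane. The weight $W$ is constant on each of them and is comparable to $(1+|x|)^{1-\tau}$. Until $K$ is fixed in \S4.1, constants do not depend on $K$.

\begin{lemma}\label{lem:cont}
There is a constant $M$ such that the following holds for all large $K$, for $|\arg s|<\pi/100$, and for $|s|$ small depending on $K$. The function $Q$ extends from the upper edge to a solution of \eqref{ode} that is continuous on $\cS$, is analytic in $(\zeta,s,\alpha)$ for $\zeta$ in the interior, and satisfies $|Q|\le MW$.
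\end{lemma}

\begin{proof}
By Theorem \ref{thm:real} we can choose $M\ge1$ so that $|Q|\le MW/3$ on the upper edge and $|J|\le MW/3$ on $\cS$. Assume $K|s|^2\le1$. On $\cS$ we have
\begin{equation}\label{A0}
|A_0|^2\ge K|s|^2/C,\qquad -C/K\le\arg A_0\le\pi/2+C/K .
\end{equation}
The first bound holds because $|\zeta|\ge K|s|^2/\sqrt2$. For the second, note that $\tanh(\zeta/2)$ is a positive multiple of $\sinh\re\zeta+i\sin\im\zeta$, and that $|\im\zeta|\le|\re\zeta|/(K-1)$ where $\im\zeta<0$. Since $\re x\ge0$, it follows that
\[
|1+x|\ge|1-x|=|A_0|^2|1+x|\ge K|s|^2(1+|x|)/C .
\]
As long as $|Q|\le MW$, we therefore have
\begin{equation}\label{small}
\frac{s^2Q}{1\pm x}=O(1/K),\qquad A=A_0\bigl(1+O(1/K)\bigr).
\end{equation}

We solve \eqref{ode} down each segment $\zeta=\rho+(i-1)r$, starting at $r=\pi/2$. There it reads
\[
\frac{dQ}{dr}=\mu\,(Q-E),\qquad\mu=\frac{(1-i)A}{h},\qquad E=J-\frac sA(1+s^2Q).
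\]
For large $K$, \eqref{A0} and \eqref{small} give
\[
|\arg\mu|\le\pi/3,\qquad |E|\le\bigl(\tfrac13+CK^{-1/2}\bigr)MW<\tfrac12MW .
\]
At a point where $|Q|=MW$ we would then have
\[
\tfrac12\,\partial_r|Q|^2\ge|\mu|\,|Q|\,\bigl(\tfrac12|Q|-|E|\bigr)>0 .
\]
So $|Q|$ cannot reach $MW$ as $r$ decreases, and the solution exists on the whole segment.

It remains to check analyticity. Picard iteration in a small half disc with its diameter on the upper edge gives a solution that is analytic inside and $C^1$ up to the diameter. By uniqueness it agrees with the given $Q$ on the diameter and with the solutions on the segments. Away from the edge, and in $(s,\alpha)$, the usual theorem on analytic dependence on initial data and parameters applies.
\end{proof}

\subsection{Reflection and Analyticity at the Tip}
\begin{lemma}\label{lem:refl}
Let $\alpha$ be real and let $s>0$ be small. If $Q$ is real at $\zeta=2Ks^2$, then the function $F$ of Lemma \ref{lem:F} extends analytically to a neighborhood of $\overline{\cW_b}$, satisfies \eqref{sym} there, and $\|F\|_{\cW}\le Ch$.
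\end{lemma}

\begin{proof}
On the half line $\zeta>Ks^2$, equation \eqref{ode} has real coefficients. By uniqueness, $Q$ is real on all of it.

Fix $b'\in(b,1)$. The part of $\cW_{b'}\setminus\{0\}$ in the closed third quadrant stays away from $-i$, so for small $s$ it corresponds to a subset of $\cS$. On that part define
\[
F(\xi)=h\Bigl(g(x)-\frac{2p}{\sqrt{p^2-x^2}}\Bigr),\qquad x=i\xi ,
\]
where the root is continued from the real axis, as \eqref{small} allows. On the negative real axis this equals $h(g(i\xi)-2\cos\theta)=-hg(-i\xi)$, the value of $F$ from above. On the segment $(-ib',0)$ it is real, so \eqref{sym} extends it analytically to the part of $\cW_{b'}$ in the fourth quadrant. By Morera's theorem, $F$ is now analytic in $\cW_{b'}\setminus\{0\}$.

In the third quadrant, \eqref{small} gives $|p^2-x^2|\ge\frac12|1-x^2|\ge(1+|x|)^2/C$, while $|p|\le C(1+|x|)^{1-\tau}$. Together with Theorem \ref{thm:real}(2) and \eqref{sym}, this yields
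\[
|F(\xi)|\le Ch(1+|\xi|)^{-\tau}\qquad\text{on }\cW_{b'}\setminus\{0\}.
\]
In particular the singularity at $0$ is removable. The set $\cW_b$ is star-shaped about $0$ and has positive distance from $\partial\cW_{b'}$. Cauchy's inequalities give $|F'|+|F''|\le Ch$ on $\cW_b$, and hence $\|F\|_{\cW}\le Ch$.
\end{proof}

\section{Selection of the Width}

\subsection{The Equation Near $\xi=-i$}
From now on we regard $Q$ as a function of $X=\zeta/s^2$. Equation \eqref{ode} is then $-Q_X=\Phi$, and $A/s=\sqrt X\,\Psi(s^2X,Q/X)$, where
\[
\Psi(\zeta,u)=\Bigl(\frac{\tanh(\zeta/2)}{\zeta}\Bigr)^{1/2}\Bigl(1+\frac{u\zeta}{1-e^{-\zeta}}\Bigr)^{3/2}\Bigl(1+\frac{u\zeta}{1+e^{-\zeta}}\Bigr)^{1/2}
\]
is analytic near $(0,0)$. By Theorem \ref{thm:real}(4), $J-\alpha$ has an expansion in positive powers of $s$, with coefficients that are analytic near $\zeta=0$ and vanish there.

Let $K$ be large, $X\in\cX$, $|Q|\le4M$ and $|s^2X|$ small. Taylor expansion in $\zeta=s^2X$ gives, for every $n$,
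\begin{equation}\label{Phi}
\Phi=\sum_{j<n}s^j\Phi_j(X,Q)+O\bigl(|s|^n|X|^{N_n}\bigr)
\end{equation}
for some exponent $N_n$. The $\Phi_j$ are analytic in $(X,Q,\alpha)$ and grow at most polynomially in $X$. For $|Q|\le 3M$ the same holds for their $Q$-derivatives, by Cauchy's inequalities. The first two are
\begin{equation}\label{Phi0}
\Phi_0=1+\sqrt{X/2}\,(1+Q/X)^{3/2}(Q-\alpha),\qquad\Phi_1=0 .
\end{equation}

We shall work on rays $X=X_1+(i-1)r$, $r\ge0$, with real $X_1>K$. On them $|X|\ge X_1/\sqrt2$ and $|\arg((1-i)\sqrt X)|\le\pi/4$, and the equation is $dQ/dr=(1-i)\Phi$. Also $\partial_Q\Phi=\sqrt{X/2}\,(1+O(1/K)+O(|s^2X|))$. We now fix $K$ so large that, on these rays, for $|Q|\le3M$ and $|s^2X|$ small,
\begin{equation}\label{diss}
\re\mu\ge1\quad\text{for}\quad\mu=(1-i)\partial_Q\Phi,\quad(1-i)\partial_Q\Phi_0,\quad(1-i)\sqrt{X/2}\,(1+Q/X)^{3/2}.
\end{equation}
This will be combined with the following consequence of variation of constants. If $dZ/dr=\mu Z+f$ on $[0,L]$ and $\re\mu\ge1$, then
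\begin{equation}\label{lin}
|Z(0)|\le e^{-L}|Z(L)|+\sup_{[0,L]}|f| .
\end{equation}

\subsection{The Leading Inner Problem}
As $s\to0$ through positive values, the domains $s^{-2}\cS$ exhaust $\cX$, and $W\to2^{1-\tau}<2$ locally uniformly in $X$. By Lemma \ref{lem:cont} and Montel's theorem, $Q$ converges along a sequence to a function $Q_0$ that is analytic for $X\in\cX$, $|\alpha|<\alpha_0$, and satisfies
\begin{equation}\label{Q0}
-\partial_XQ_0=\Phi_0(X,Q_0),\qquad|Q_0|\le2M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Take $\alpha_0>|\alpha|$, and put
\[
X=2^{1/3}y^2,\qquad G=y^{-1}(1+Q_0/X)^{-1/2}.
\]
Then $G^{-2}=y^2+2^{-1/3}Q_0$, and \eqref{Q0} gives $yG'=2^{-1/3}(Q_0-\alpha)$. So $G$ solves \eqref{G} and \eqref{Gm}. The difference $D$ of two solutions $G_1,G_2$ satisfies
\[
D'=-\frac{G_1+G_2}{y\,G_1^2G_2^2}\,D=-2y^2(1+o(1))\,D .
\]
On the ray $\arg y=\pi/5$ we have $\re y^3<0$, so $|D|$ eventually increases unless $D\equiv0$. Since $D\to0$, this proves (1).

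Next let $Z=Q_0-\alpha+\sqrt{2/X}$. By \eqref{Phi0} and \eqref{Q0},
\[
-Z_X=\sqrt{X/2}\,(1+Q_0/X)^{3/2}Z+O(1/|X|).
\]
Apply \eqref{diss} and \eqref{lin} on the ray from $X_1$, and let $L\to\infty$. Since $Z$ is bounded, we get $Z(X_1)=O(1/X_1)$. Thus, for real $y$,
\[
G^{-2}=y^2+a-y^{-1}+O(y^{-2}),
\]
uniformly in $\alpha$. The imaginary part of \eqref{G} is
\[
(\im G)'=-\frac{2\re G}{y|G|^4}\,\im G=-\Bigl(2y^2+3a-\frac3y+O(y^{-2})\Bigr)\im G .
\]
Integrate this from the point $y_0$ where $X=2K$. The limit $S(\alpha)$ exists and equals $\im G(y_0,\alpha)$ times a positive continuous function of $\alpha$. This proves (2) and (3).
\end{proof}

Since $\im Q_0=-2^{4/3}|G|^{-4}\re G\,\im G$ and $\re G>0$, the proof also shows that, for real $\alpha$ with $|\alpha|<\alpha_0$,
\begin{equation}\label{SQ}
S(\alpha)=\omega_1(\alpha)\im G(y_0,\alpha)=\omega(\alpha)\im Q_0(2K,\alpha),
\end{equation}
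where $\omega_1$ and $\omega$ are continuous and do not vanish.

\subsection{The Full Inner Problem}
Choose $\kappa\in(0,\pi/100)$ so small that the ray $X=2K+(i-1)r$, $r\ge0$, stays in $\cX$ when it is rotated about $0$ through an angle of at most $2\kappa$. By Lemma \ref{lem:cont}, the value $Q(2K;s,\alpha)$ of $Q$ at $X=2K$ is analytic in $(s,\alpha)$ for small $s$ with $|\arg s|<\kappa$.

\begin{lemma}\label{lem:exp}
In this sector, $Q(2K;s,\alpha)\sim\sum s^jQ_j(2K,\alpha)$. The coefficients are analytic in $\alpha$, the function $Q_0$ is as in \eqref{Q0}, and $Q_1=0$.
\end{lemma}

\begin{proof}
We work on the ray just chosen. Substitute $\sum s^jQ_j$ into $dQ/dr=(1-i)\Phi$ and use \eqref{Phi}. For $j\ge1$ this gives
\[
dQ_j/dr=\mu_0Q_j+f_j,\qquad\mu_0=(1-i)\,\partial_Q\Phi_0(X,Q_0).
\]
Here $f_1=0$, and $f_j$ is a polynomial in $Q_1,\dots,Q_{j-1}$ whose coefficients grow at most polynomially in $r$. Since $\re\mu_0\ge1$, the formula
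\[
Q_j(r)=-\int_r^\infty\exp\Bigl(-\int_r^{r'}\mu_0\Bigr)f_j(r')\,dr'
\]
defines inductively solutions of polynomial growth, analytic in $\alpha$.

Fix $n$ and put $L=(\log|s|)^2$. Let $s$ be small and $0\le r\le L$. Then $s^2X$ is small and lies in $\cS$, so $|Q|\le2M$. The sum $P=\sum_{j\le n}s^jQ_j$ satisfies $|P|\le3M$. It solves the equation up to an error $O(|s|^{n+1}L^N)$ for some $N$, and this is $O(|s|^n)$. Hence $Z=Q-P$ satisfies $dZ/dr=\mu Z+O(|s|^n)$, where $\mu$ is the mean of $(1-i)\partial_Q\Phi$ over the segment from $P$ to $Q$. By \eqref{diss} and \eqref{lin},
\[
|Z(0)|\le5Me^{-L}+O(|s|^n)=O(|s|^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha_0>|\beta_0|$, and define the analytic function
\[
\Sigma(s,\alpha)=\frac1{2i}\Bigl(Q(2K;s,\alpha)-\overline{Q(2K;\bar s,\bar\alpha)}\Bigr).
\]
For real $s$ and $\alpha$ it equals $\im Q(2K;s,\alpha)$. By Lemma \ref{lem:exp}, $\Sigma\sim\sum s^j\Sigma_j(\alpha)$ with $\Sigma_1=0$. By \eqref{SQ}, $\Sigma_0(\beta_0)=0$ and $\omega(\beta_0)\Sigma_0'(\beta_0)=S'(\beta_0)\ne0$.

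Let $\Gamma$ be a small circle centered at $\beta_0$ such that $\Sigma_0$ has no other zero on or inside it. By Rouch\'e's theorem, for small $s$ the function $\Sigma(s,\cdot)$ has exactly one zero inside $\Gamma$, namely
\[
\beta(s)=\frac1{2\pi i}\oint_\Gamma\alpha\,\frac{\partial_\alpha\Sigma(s,\alpha)}{\Sigma(s,\alpha)}\,d\alpha .
\]
This formula shows that $\beta$ is analytic in the sector and that $\beta\sim\beta_0+\beta_2s^2+\cdots$. Cauchy's inequalities in the sector then show that $\beta$ is $C^\infty$ on $[0,s_0)$. For real $s$ the zeros of $\Sigma(s,\cdot)$ are symmetric about the real axis, so $\beta(s)$ is real.

Condition \eqref{width} says that $\alpha=\beta(s)$, and then $Q(2K;s,\alpha)$ is real. By Lemmas \ref{lem:F} and \ref{lem:refl}, $F$ satisfies \eqref{bc} and \eqref{sym} and is analytic near $\overline{\cW_b}$. Moreover $\|F\|_{\cW}\le C\epsilon^2\le\delta$ for small $\epsilon$.
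\end{proof}

\section{Conclusion and Discussion}
The proof separates existence from selection. Lemma \ref{lem:F} gives a symmetric $C^1$ solution of \eqref{bc} for every $\alpha$ in a bounded interval, in agreement with the continuum computed in \cite{DM}. The width is restricted only by the requirement of analyticity at the tip.

In \cite{Xie} the solution is built in a complex domain. One must then prove that it is analytic in the upper half plane, analyze it near the tip, and match it to an inner solution. Here analyticity in the upper half plane holds by construction, and the tip is a removable singularity. The inner solution is a limit of the functions bounded in Lemma \ref{lem:cont}.

Two questions are not addressed. One is the existence of simple zeros of $S$, which is a hypothesis here as it is in \cite{Xie}. The other is the convergence of \eqref{series}, discussed in Remark \ref{rem:conv}.

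\end{document}
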